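\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,norelsize]{algorithm2e}
\usepackage{hyperref}

\title[Orthology relations and level-1 networks]{Representing orthology relations by level-1 networks: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\lca}{lca}

\begin{document}

\begin{abstract}
An orthology relation can be formalized as a symbolic 3-dissimilarity, which assigns an evolutionary event to each pair and each triple of genes. Huber and Scholz characterized the maps of this kind that come from a labelled level-1 network, in terms of eight properties and of their algorithm \textsc{Network-Popping}. We give a short proof of this characterization based on modules. The statement needs a correction. The eight properties are not sufficient without a ninth, which the algorithm presupposes, and the pseudo-code omits a necessary test. We also prove, with no change to its statement, their characterization in terms of restrictions to subsets.
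\end{abstract}

\maketitle

\section{Introduction}

Two genes are orthologs if their lineages separated at a speciation, and paralogs if they separated at a duplication. Recording such an event for each pair in a set $X$ of genes gives a symbolic 2-dissimilarity. B\"ocker and Dress \cite{BD98} determined when a map of this kind can be read off from the lowest common ancestors in a labelled tree, and their result was applied to orthology in \cite{H13}.

Since real data need not be tree-like, Huber and Scholz \cite{HS} replaced trees by level-1 networks and recorded events for triples as well as pairs. Their main result \cite[Theorem 7.1]{HS} asserts that such a symbolic 3-dissimilarity $\delta$ has a level-1 representation if and only if it has eight properties (P1)--(P8), and if and only if the algorithm \textsc{Network-Popping} returns a network. That network is then a semi-discriminating representation of $\delta$ and is unique up to isomorphism. They deduce that, for $|X|\geq6$, representability is decided by the subsets of size $|X|-1$ \cite[Theorem 8.3]{HS}. All our references to \cite{HS} are to its arXiv version of March 2016. We know of no other proof of either theorem.

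We give a short proof of the first result (Theorem~\ref{thm:main}). It cannot be proved exactly as printed, because two of its implications are false. There is a map on five points that satisfies (P1)--(P8) and has no representation (Example~\ref{ex:nine}). There is also a map on four points that has no representation but is accepted by the pseudo-code (Example~\ref{ex:code}). Both defects are repaired by conditions already present in \cite{HS}. We add as Property (P9) that certain sets form a hierarchy, which the algorithm takes for granted, and we let the algorithm test (P4) and (P9). Every other implication is proved as stated there, and so is the second result (Theorem~\ref{thm:five}).

The proof rests on three observations. First, the relevant maps $\delta$ are determined by their values on pairs and by their tricycles, so a network can be verified without a case analysis over trinets or lines of pseudo-code. Second, the tricycles in one connected component form a product of three sets, from which one labelled cycle can be read off. Third, such a cycle has almost no modules, which forces different cycles to fit together. The only result we use without proof is the tree case, Theorem~\ref{thm:bd}.

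Tricycles, the graphs and sets built from them, and the algorithm are due to Huber and Scholz, and Lemma~\ref{lem:read} reproves observations made in Sections 4, 5 and 7 of \cite{HS}. Modules go back to Gallai \cite{G67} and to Ehrenfeucht and Rozenberg \cite{ER90}. For maps on pairs, the idea that cycles correspond to the indecomposable pieces of a modular decomposition was developed by Hellmuth and Scholz \cite{HeS22} and by Lindeberg, Scholz and Hellmuth \cite{LSH24}. Our Lemma~\ref{lem:prime} is a version of that idea. Five-point conditions for three-way maps arising from trees can be found in \cite{HMS19}.

Section~\ref{sec:basic} fixes terminology. In Section~\ref{sec:recognize} we state the nine properties and show that they are necessary. We construct the cycles in Section~\ref{sec:cycles} and assemble them in Section~\ref{sec:network}, which completes the proof of the main theorem. Section~\ref{sec:five} treats restrictions to subsets, and Section~\ref{sec:conclusion} raises two questions.

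\section{Basic definitions and results}\label{sec:basic}

Throughout, $X$ is a finite set with $|X|\geq3$ and $M$ is a finite set of symbols. A family of sets is a \emph{hierarchy} if any two of its members are disjoint or nested.

\subsection{Symbolic dissimilarities}
For $k\in\{2,3\}$, a \emph{symbolic $k$-dissimilarity} $\delta$ on $X$ assigns a symbol to each $Y\subseteq X$ with $2\leq|Y|\leq k$. We omit the dummy value that \cite{HS} gives to singletons, and we take $k=3$ unless stated otherwise.

An element $w$ \emph{separates} two other elements $u,v$ if $\delta(w,u)\neq\delta(w,v)$. A set $D\subseteq X$ is a \emph{module} if no element outside $D$ separates two elements of $D$. An \emph{obstruction} is a 3-set whose pairs have three different values, or a 4-set $\{x,y,z,u\}$ with
\[
\delta(x,y)=\delta(y,z)=\delta(z,u)\neq\delta(z,x)=\delta(x,u)=\delta(u,y).
\]
Three distinct elements $x,y,z$ form
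\begin{itemize}
\item the \emph{tricycle} $x\|yz$, with \emph{apex} $x$, if $\delta(x,y,z)=\delta(y,z)\notin\{\delta(x,y),\delta(x,z)\}$;
\item the \emph{triplet} $x|yz$ if $\delta(x,y,z)=\delta(x,y)=\delta(x,z)\neq\delta(y,z)$.
\end{itemize}
The order of $y$ and $z$ is immaterial, and we also use $x\|yz$ and $x|yz$ as statements.

\subsection{Level-1 networks and lowest common ancestors}
A \emph{phylogenetic network} on $X$ is a directed acyclic graph with a single root and leaf set $X$, in which leaves have indegree one and no vertex has both indegree and outdegree one. It is \emph{level-1} if the cycles of its underlying graph are vertex-disjoint. Each cycle $C$ then consists of two directed paths from a vertex $r(C)$ to a vertex $h(C)$, its \emph{hybrid}.

Let $\mathcal F(v)$ be the set of leaves below a vertex $v$, and put $R(C)=\mathcal F(r(C))$ and $H(C)=\mathcal F(h(C))$. Grouping the elements of $R(C)$ by their last ancestor on $C$ partitions $R(C)$ into the \emph{bags} of $C$. Each vertex of $C$, except possibly $r(C)$, has a bag. The bags of the inner vertices of one of the two paths make up a \emph{side} of $C$. A leaf $u$ is \emph{lower} than a leaf $v$, and $v$ is \emph{higher} than $u$, if they are on the same side and the bag of $u$ comes strictly later on the path. Since an edge that is on no cycle is a cut edge, we have:
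\begin{enumerate}
\item[(N1)] If $v_1,v_2$ are distinct children of $v$, then $\mathcal F(v_1)\cap\mathcal F(v_2)$ is empty, unless $v=r(C)$ for a cycle $C$ through $v_1$ and $v_2$. In that case it equals $H(C)$.
\item[(N2)] For distinct cycles $C_1,C_2$, the sets $R(C_1)$ and $R(C_2)$ are disjoint, or one of them lies in a bag of the other cycle.
\end{enumerate}
Given $Y\subseteq X$ with $|Y|\geq2$, descend from the root for as long as some child has all of $Y$ below it. By (N1), a choice arises only at a vertex $r(C)$ with $Y\subseteq H(C)$, and both options then lead to $h(C)$. So all descents end at the same vertex, the \emph{lowest common ancestor} $\lca(Y)$. This description gives:
\begin{enumerate}
\item[(N3)] If $Y\subseteq R(C)$ meets both sides of $C$, then $\lca(Y)=r(C)$. If it meets at least two bags but not both sides, then $\lca(Y)$ is the highest vertex of $C$ whose bag meets $Y$. For a leaf $w\notin R(C)$, the vertex $\lca(Y\cup\{w\})$ is the same for all nonempty $Y\subseteq R(C)$.
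\end{enumerate}

\subsection{Labelled level-1 networks}
A \emph{labelled level-1 network} $\mathcal N=(N,t)$ is a level-1 network $N$ with a label $t(v)\in M$ on each vertex $v$ that is neither a leaf nor a hybrid. It induces the map $\delta_{\mathcal N}(Y)=t(\lca(Y))$. For this to be defined, each hybrid must have a single child, and we assume this. A bag inherits the label of its vertex.

If $\delta=\delta_{\mathcal N}$, then $\mathcal N$ is a \emph{level-1 representation} of $\delta$, and $\delta$ is \emph{level-1 representable}. We call $\mathcal N$ \emph{semi-discriminating} if, whenever the two ends of an edge have the same label, some cycle contains exactly one of them. A labelled tree is \emph{discriminating} if every non-leaf vertex has at least two children and no edge has equally labelled ends.

\begin{theorem}[\cite{BD98}; see \cite{H13} for the algorithm]\label{thm:bd}
A symbolic 2-dissimilarity on at least two elements is induced by a discriminating labelled tree if and only if it has no obstruction. The tree is then unique up to isomorphism and can be found in polynomial time.
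\end{theorem}

\section{Recognizing cycles: Properties (P1)--(P9)}\label{sec:recognize}

Let $\mathcal C(\delta)$ be the graph on the tricycles of $\delta$ in which two tricycles are adjacent if they share two elements. By a \emph{component} we mean the vertex set of a connected component of this graph. Let $x\|yz$ be a tricycle and $K$ its component. Let $H$ be the set of apexes of members of $K$, and let $R'$ be the set of all elements of members of $K$. Put $m=\delta(y,z)$ and
\begin{gather*}
S'_y=\{u: x\|uz\},\qquad S'_z=\{u: x\|yu\},\\
S_i=S'_i\cup\{u\in X-R' : v|ux\text{ for some }v\in S'_i\}\quad(i=y,z),\qquad
R=H\cup S_y\cup S_z.
\end{gather*}
For $x'\in H$, the \emph{TopDown graph} $TD(S_i,x')$ has vertex set $S_i$ and an edge $u\to v$ whenever $u|vx'$.

In the following list, (P3)--(P8) are required for every tricycle $x\|yz$ and for $i=y,z$.
\begin{enumerate}
\item[(P1)] The value of every 3-set is the value of one of its pairs.
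\item[(P2)] Every obstruction of size four contains exactly one tricycle.
\item[(P3)] All members of $K$ have the value $m$.
\item[(P4)] The sets $H,S_y,S_z$ are pairwise disjoint, $S'_i=\{u\in S_i:\delta(u,x)\neq m\}$, and $x'\|y'z'$ holds for all $x'\in H$, $y'\in S'_y$ and $z'\in S'_z$.
\item[(P5)] $R$ is a module.
\item[(P6)] The graphs $TD(S_i,x')$, $x'\in H$, are isomorphic and have no directed cycle.
\item[(P7)] $\delta(u,v)=m$ for all $u\in S_y$ and $v\in S_z$.
\item[(P8)] $\delta(u,v)=\delta(u,x)$ whenever $u\in S_i$, and $v\neq u$ lies in $H$ or can be reached from $u$ in $TD(S_i,x)$.
\item[(P9)] The sets $R$ of all the tricycles form a hierarchy.
\end{enumerate}
Properties (P1)--(P8) are those of \cite{HS}, with (P7) and (P8) written out so that the CheckLabels graph is not needed. The last clause of (P4) appears in \cite{HS} as a test, in line 6 of \textsc{Build-Cycle}, that must be passed before $S_y$ and $S_z$ are defined.

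Under (P1), a 3-set that is not a tricycle takes the value shared by at least two of its pairs. Hence \emph{a map satisfying \textup{(P1)} is determined by its values on pairs and its tricycles}. Under (P1) and (P2), every obstruction contains a tricycle.

The next lemma locates tricycles and triplets in a network.

\begin{lemma}\label{lem:read}
Suppose $\delta=\delta_{\mathcal N}$ for a labelled level-1 network $\mathcal N=(N,t)$.
\begin{enumerate}
\item[(i)] We have $x\|yz$ if and only if, for some cycle $C$, the leaf $x$ is in $H(C)$ and $y,z$ lie on different sides of $C$, in bags whose labels differ from $t(r(C))$. We then say that $x\|yz$ \emph{belongs to} $C$.
\item[(ii)] Two tricycles lie in the same component if and only if they belong to the same cycle.
\item[(iii)] If $x\|yz$ belongs to $C$ and $u\notin H(C)$, then $y|ux$ holds if and only if $u$ is lower than $y$ and $\delta(u,x)\neq\delta(y,x)$.
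\end{enumerate}
\end{lemma}

\begin{proof}
(i) The condition is sufficient by (N3). Conversely, let $x\|yz$ and $v=\lca(x,y,z)$. As $\delta(x,y)$ and $\delta(x,z)$ differ from $t(v)$, one child of $v$ is above $x$ and $y$, and one is above $x$ and $z$. No child is above all three, so (N1) provides the cycle.

(ii) By (N2), two given leaves lie in different bags of at most one cycle. So adjacent tricycles belong to the same cycle. Conversely, by (i), we can pass between two tricycles of one cycle by changing one element at a time.

(iii) We use (N3). If $u$ is lower than $y$, then $\delta(y,u)=\delta(y,x)=\delta(y,u,x)$, and the claim follows. If $u$ is in the bag of $y$, then $\delta(u,x)=\delta(y,x)$. If $u$ is on the side of $z$, then $\delta(y,u)\neq\delta(y,x)$. In every other case $\delta(u,x)=\delta(u,y)$. Each of the last three relations excludes $y|ux$.
\end{proof}

\begin{proposition}\label{prop:necessary}
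A level-1 representable map $\delta$ satisfies \textup{(P1)--(P9)}.
\end{proposition}

\begin{proof}
If (P1) failed for a 3-set $Y$, its three pairs would lie below three different children of $\lca(Y)$, contrary to (N1).

Let $W$ be an obstruction of size four and $v=\lca(W)$. The pairs of either value form a path through $W$, and any two elements of $W$ are separated by a third. Each pair whose value is not $t(v)$ lies below a child of $v$, and these pairs connect $W$. So (N1) shows that $v=r(C)$ for a cycle $C$, and that $W$ is covered by $H(C)$ and the two sides and meets all three. Bags are modules by (N3), so the elements of $W$ are in different bags. Thus $W=\{x,y,z,u\}$, where $x\in H(C)$, $u$ is lower than $y$, and $z$ is on the other side. Then $\delta(y,x)=\delta(y,u)=:a$ and $\delta(z,y)=\delta(z,u)=t(v)$. Both values occur at every element of $W$. Applying this to $y$, $z$ and $x$ in turn gives $a\neq t(v)$, $\delta(z,x)=a$ and $\delta(x,u)=t(v)$. So $x\|yz$ is the only tricycle in $W$ that belongs to $C$. Any other tricycle in $W$ would be adjacent to it and hence belong to $C$. This proves (P2).

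Now let $x\|yz$ be any tricycle, belonging to $C$, say. By Lemma~\ref{lem:read}, we have $m=t(r(C))$ and $H=H(C)$, the set $S'_i$ is the union of the bags on the side of $i$ whose label is not $m$, and $S_i$ is the union of the highest of these bags and all lower ones. By (N3), $u\to v$ is an edge of $TD(S_i,x')$ exactly if $v$ is lower than $u$ and their bags have different labels. Together with (N3), this gives (P3), (P4) and (P6)--(P8). An element of $R(C)-R$ has the value $m$ with all of $R$, and $R(C)$ is a module, which gives (P5). Finally, $R$ is a union of bags of $C$ and depends only on $C$, so (N2) gives (P9).
\end{proof}

Property (P9) does not follow from the others.

\begin{example}\label{ex:nine}
Let $X=\{x,y,z,y',z'\}$. Let $\delta$ have the value $b$ on $\{y,z\}$, $\{x,y,z\}$, $\{y',z'\}$ and $\{x,y',z'\}$, and the value $a\neq b$ elsewhere. Then (P1) holds and there is no obstruction. The only tricycles are $x\|yz$ and $x\|y'z'$, and they are not adjacent. For the first we have $H=\{x\}$, $S_y=\{y\}$ and $S_z=\{z\}$, and $R=\{x,y,z\}$ is a module. The second is symmetric. So (P1)--(P8) hold. But $\{x,y,z\}$ and $\{x,y',z'\}$ violate (P9), so $\delta$ is not level-1 representable.
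\end{example}

\section{Constructing cycles: Layers and modules}\label{sec:cycles}

We now turn each component into a labelled cycle. We keep the notation attached to a tricycle $x\|yz$ and its component $K$.

\begin{lemma}\label{lem:box}
Suppose $\delta$ satisfies \textup{(P1)} and \textup{(P4)}.
\begin{enumerate}
\item[(i)] $K=\{x'\|y'z' : x'\in H,\ y'\in S'_y,\ z'\in S'_z\}$.
\item[(ii)] Let $x'\in H$ satisfy $\delta(u,x')=\delta(u,x)$ for all $u\in S_i$. Then $u,v\in S_i$ are joined in $TD(S_i,x')$ if and only if $\delta(u,x)\neq\delta(v,x)$, and in that case $u\to v$ holds if and only if $\delta(u,v)=\delta(u,x)$. In particular, $TD(S_i,x')=TD(S_i,x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $\tau=x\|yz$, denote the right-hand side by $Q(\tau)$. By (P4), it is a connected set of tricycles containing $\tau$, so $Q(\tau)\subseteq K$. Again by (P4), the elements of $H$ occur in members of $K$ only as apexes. Hence a neighbour $\tau'$ of $\tau$ has the form $x'\|yz$, $x\|y'z$ or $x\|yz'$, and so lies in $Q(\tau)$. As $Q(\tau)$ is a product consisting of tricycles, this implies $Q(\tau)\subseteq Q(\tau')$. By symmetry the two sets are equal. So $Q$ is constant on $K$, and $K\subseteq Q(\tau)$.

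(ii) Let $i=y$. An edge between $u$ and $v$ requires $\delta(u,x)\neq\delta(v,x)$. If this holds, then one of the two, say $u$, lies in $S'_y$ by (P4). A tricycle on $\{u,v,x'\}$ would be adjacent to $x'\|uz$ and have no element in $S'_z$, contrary to (i). So (P1) leaves only $u|vx'$ and $v|ux'$, and $\delta(u,v)$ decides between them.
\end{proof}

For the rest of this section, assume (P1) and (P3)--(P8). Let $A_1$ be the set of vertices of indegree zero in $TD(S_y,x)$, let $A_2$ be the set of such vertices once $A_1$ is deleted, and so on. By (P6), this partitions $S_y$ into \emph{layers} $A_1,\ldots,A_p$. Let $B_1,\ldots,B_q$ be the layers of $S_z$. We call $H$ and these layers the \emph{bags of $K$}.

\begin{lemma}\label{lem:layers}
There are symbols $a_0=m,a_1,\ldots,a_p$, with consecutive ones distinct, such that for $u\in A_j$
\[
\delta(u,v)=
\begin{cases}
a_j&\text{if } v\in H\cup A_{j+1}\cup\dots\cup A_p,\\
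m&\text{if } v\in S_z.
\end{cases}
\]
The same holds for the layers of $S_z$, with symbols $b_0=m,b_1,\ldots,b_q$. All bags of $K$ are modules. Up to exchanging the two sequences, the bags and symbols depend only on $K$.
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:box}(ii). No edge joins two elements of $A_j$, so $\delta(\cdot,x)$ has a constant value $a_j$ on $A_j$. Some edge leads from $A_j$ to $A_{j+1}$, so $a_j\neq a_{j+1}$. Hence every element of $A_j$ is joined to every element of $A_{j+1}$, necessarily in this direction. So all later layers can be reached from each $u\in A_j$, and (P7) and (P8) give the formula. Every element of $S_y-S'_y$ has an incoming edge, so $A_1\subseteq S'_y$ and $a_1\neq m$. The formula and (P5) show that the bags are modules.

By (P3) and Lemma~\ref{lem:box}(i), $K$ determines $m$, $H$ and $\{S'_y,S'_z\}$. Let $v\in S'_i$, $u\notin R'$ and $x'\in H$. Then $\{v,u,x'\}$ is not a tricycle, since it would lie in $K$. So whether $v|ux'$ holds is decided by values on pairs, and these do not depend on $x'$ because $H$ is a module. Thus $K$ determines the sets $S_i$ and, by Lemma~\ref{lem:box}(ii), their layers and symbols.
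\end{proof}

We may therefore write $R_K$ for $R$. Let $C_K$ be the cycle with root labelled $m$ whose two paths have inner vertices labelled $a_1,\ldots,a_p$ and $b_1,\ldots,b_q$. Give these vertices pendant leaves carrying the sets $A_1,\ldots,A_p$ and $B_1,\ldots,B_q$, and give the hybrid a pendant leaf carrying $H$. By (P4), the sets $S'_y$ and $S'_z$ are made up of the layers whose symbol is not $m$. Comparing Lemmas~\ref{lem:layers} and \ref{lem:box}(i) with (N3) and Lemma~\ref{lem:read}(i), we obtain:
\begin{enumerate}
\item[$(*)$] If a labelled level-1 network $\mathcal N$ contains the cycle $C_K$ with these bags, then $\delta_{\mathcal N}$ agrees with $\delta$ on pairs from different bags, and the tricycles of $\delta_{\mathcal N}$ that belong to $C_K$ are exactly the members of $K$.
\end{enumerate}

To compare different components, we first show that a module can rarely cut across the bags.

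\begin{lemma}\label{lem:prime}
If $K$ has at least four bags, then every module $D$ that meets two of them contains $R_K$.
\end{lemma}

\begin{proof}
We may assume $p\geq2$. Recall that $D$ contains every element that separates two of its elements.

Suppose first that $D$ meets $H$ and a layer. The elements of $B_1$ separate $H$ from $S_y$, and those of $A_1$ separate $H$ from $S_z$. Hence $A_1\cup B_1\subseteq D$. Since $A_{j+1}$ separates $H$ from $A_j$, we get $S_y\subseteq D$, and likewise $S_z\subseteq D$. Since $H$ separates $A_1$ from $A_2$, we also get $H\subseteq D$.

Suppose next that $D$ meets two layers of one side, say $A_j$ and $A_k$ with $j<k$. Then $D$ meets $A_{j+1}$, because $k=j+1$ or $A_{j+1}$ separates $A_j$ from $A_k$. As $H$ separates $A_j$ from $A_{j+1}$, the first case applies.

Finally, suppose that $D$ meets $A_j$ and $B_k$. These are separated by $A_2$ if $j=1$, and by $A_1$ otherwise. So the second case applies.
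\end{proof}

\begin{lemma}\label{lem:nest}
If $K$ and $L$ are distinct components with $R_L\subseteq R_K$, then $R_L$ lies in a bag of $K$.
\end{lemma}

\begin{proof}
Suppose first that $K$ has three bags. Then any two elements of different bags lie in a common member of $K$. So each member of $L$ lies in a single bag and, as $L$ is connected, all lie in the same bag $D$. By definition, each remaining element of $R_L$ separates two elements of a member of $L$. Since $D$ is a module, $R_L\subseteq D$.

Now suppose that $K$ has at least four bags, say $p\geq2$, and that $R_L$ meets two of them. By Lemma~\ref{lem:prime}, $R_L=R_K$ and each bag of $L$ lies in a bag of $K$. Choose $x\in H$, $y\in A_1$, $u\in A_2$ and $z\in B_1$. The set $W=\{x,y,z,u\}$ meets four bags of $L$. It also contains an obstruction: $\{x,y,z\}$ if $a_1\neq b_1$, $\{x,u,z\}$ if $a_1=b_1$ and $a_2\neq m$, and $W$ itself otherwise. Complete $C_L$ to a network $\mathcal N$ by attaching any labelled tree on each bag. By $(*)$, $W$ contains an obstruction of $\delta_{\mathcal N}$, and hence a tricycle of $\delta_{\mathcal N}$ by Proposition~\ref{prop:necessary}. This tricycle is in $L$ by $(*)$, and it shares at least two elements with $x\|yz\in K$. So $K=L$, a contradiction.
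\end{proof}

\section{Constructing representations: The algorithm \textsc{Network-Popping}}\label{sec:network}

Algorithm~\ref{alg:np} is \textsc{Network-Popping} with its subroutines merged and its tests collected in the first line. It builds the same network as the pseudo-code in \cite{HS}, but that pseudo-code tests (P4) only in part and presupposes (P9).

\begin{algorithm}[ht]
\caption{\textsc{Network-Popping}\label{alg:np}}
\KwIn{A symbolic 3-dissimilarity $\delta$ on $X$.}
\KwOut{A labelled level-1 network on $X$, or a rejection.}
\BlankLine
Reject unless (P1) and (P3)--(P9) hold\;
Construct $C_K$ for every component $K$\;
Start with a single leaf carrying $X$\;
\While{some leaf carries a set $V$ with $|V|\geq2$}{
\eIf{$V=R_K$ for a component $K$}{
Replace the leaf by $C_K$\;
}{
Partition $V$ into \emph{blocks}: the maximal sets $R_K\subseteq V$ and the remaining singletons\;
Reject if the 2-dissimilarity induced on the blocks has an obstruction\;
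Replace the leaf by the discriminating tree of that 2-dissimilarity\;
}
}
\Return{the resulting network}\;
\end{algorithm}

The blocks are disjoint by (P9) and are modules by (P5), so $\delta$ does induce a 2-dissimilarity on them. Each pass through the loop splits $V$ into at least two parts, so there are fewer than $|X|$ passes. As there are fewer than $|X|^3$ tricycles, the running time is polynomial.

\begin{theorem}\label{thm:main}
For a symbolic 3-dissimilarity $\delta$ on $X$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\delta$ has a level-1 representation.
\item[(ii)] Properties \textup{(P1)--(P9)} hold.
\item[(iii)] On input $\delta$, \textsc{Network-Popping} returns a labelled level-1 network, and this network is unique up to isomorphism.
\item[(iv)] On input $\delta$, it returns a level-1 representation of $\delta$.
\item[(v)] On input $\delta$, it returns a semi-discriminating level-1 representation of $\delta$.
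\end{enumerate}
\end{theorem}

\begin{proof}
The implications (v) $\Rightarrow$ (iv) $\Rightarrow$ (i) are immediate, and (i) $\Rightarrow$ (ii) is Proposition~\ref{prop:necessary}.

(ii) $\Rightarrow$ (iii): Suppose the algorithm rejects at a set $V$. By (P1) and (P2), some tricycle has its elements in three different blocks of $V$. Let $K$ be its component. Then $R_K\not\subseteq V$, since otherwise $R_K$ would lie in one block. So $V\neq X$. As $V$ is neither a singleton nor of the form $R_L$, it must be a bag of some component $L$. Since $V$ meets three bags of $K$, we have $K\neq L$, and $R_L$ does not lie in a bag of $K$. By (P9) and Lemma~\ref{lem:nest}, $R_K$ lies in a bag of $L$. That bag must be $V$, a contradiction.

Hence a network is returned. It is level-1, because each cycle is inserted at a leaf. The piece inserted for a set $V$ is unique by Lemmas~\ref{lem:layers} and \ref{lem:nest} and Theorem~\ref{thm:bd}, so the network is unique.

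(iii) $\Rightarrow$ (v): Let $\mathcal N$ be the network returned, so that (P1) and (P3)--(P9) hold. For distinct $u,v\in X$, the vertex $\lca(u,v)$ lies in the piece inserted for the last set $V$ that contains both. Its label is $\delta(u,v)$, by $(*)$ or by the choice of the tree. So $\delta_{\mathcal N}$ and $\delta$ agree on pairs.

If $R_K\subseteq V$, then either $C_K$ is inserted for $V$, or $R_K$ lies in one of the parts into which $V$ is split. For blocks this is clear, and for bags it is Lemma~\ref{lem:nest}. So every $C_K$ is inserted. By $(*)$ and Lemma~\ref{lem:read}(i), the maps $\delta_{\mathcal N}$ and $\delta$ have the same tricycles. Both satisfy (P1), so they are equal.

Within a piece, no edge has equally labelled ends. Only cycles are inserted at the leaves of a tree piece. So for each edge between labelled vertices of different pieces, some cycle contains exactly one of its ends. Thus $\mathcal N$ is semi-discriminating.
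\end{proof}

If $\delta$ is representable, then Lemmas~\ref{lem:box} and \ref{lem:layers} show that it passes the tests in lines 6, 10, 13 and 20 of \textsc{Build-Cycle} in \cite{HS}. The remaining tests there are (P1), (P5) and the existence of the trees. So (i) $\Leftrightarrow$ (iv) $\Leftrightarrow$ (v) $\Rightarrow$ (iii) also holds for the original pseudo-code. The implication (iii) $\Rightarrow$ (i) does not.

\begin{example}\label{ex:code}
Let $X=\{x,y,z,u\}$ and let $a,b,c$ be distinct symbols. Give the value $a$ to $\{x,y\}$, $\{y,u\}$ and $\{x,y,u\}$, the value $b$ to $\{x,z\}$, $\{x,u\}$ and $\{x,z,u\}$, and the value $c$ to the other four sets. The only tricycle is $x\|yz$, and $S_y=\{y,u\}$, $S_z=\{z\}$. All tests in the pseudo-code of \cite{HS} are passed, and it returns the cycle with $H=\{x\}$, $A_1=\{y\}$, $A_2=\{u\}$ and $B_1=\{z\}$. However, $\delta(u,x)\neq c=m$ and $u\notin S'_y$. So (P4) fails and $\delta$ is not level-1 representable.
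\end{example}

\section{Characterizing representability by restrictions}\label{sec:five}

The proof of \cite[Theorem 8.3]{HS} uses the sufficiency of (P1)--(P8). We show that its statement is nevertheless correct. The idea of shortening paths in the TopDown graph, used below, comes from \cite[Lemma 8.1]{HS}.

\begin{theorem}\label{thm:five}
A symbolic 3-dissimilarity $\delta$ on $X$ is level-1 representable if and only if $\delta|_Y$ is level-1 representable for all $Y\subseteq X$ with $3\leq|Y|\leq5$. In particular, for $|X|\geq6$, it is level-1 representable if and only if all its restrictions to $|X|-1$ elements are.
\end{theorem}

\begin{proof}
Given a representation of $\delta$, delete all vertices with no element of $Y$ below them. Then repeatedly suppress vertices of indegree and outdegree one and merge parallel edges. The lowest common ancestors of subsets of $Y$ are unaffected, so every restriction of $\delta$ is representable. This proves necessity, and shows that the second statement follows from the first.

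Conversely, assume that all restrictions to at most five elements are representable. To \emph{inspect} such a set means to apply Lemma~\ref{lem:read} and (N3) to a representation of it. We verify the properties in Theorem~\ref{thm:main}(ii). Properties (P1) and (P2) involve at most four elements, so they hold by Proposition~\ref{prop:necessary}. Fix a tricycle $x\|yz$ with component $K$.

\emph{Properties (P3), (P4) and (P7).} Inspecting $\{x,y,z,u\}$ for each $u$ shows that the three sets $\{u:u\|yz\}$, $S'_y$ and $S'_z$ are disjoint. Two adjacent tricycles and an arbitrary element $u$ involve at most five elements. Inspecting these shows that the two tricycles have the same value and define the same three sets. So the value and the three sets are constant on $K$. This gives (P3), $H=\{u:u\|yz\}$ and $R'=H\cup S'_y\cup S'_z$. Changing one element at a time gives the last clause of (P4).

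For $u\in S_i$, put $\bar u=u$ if $u\in S'_i$, and otherwise choose $\bar u\in S'_i$ with $\bar u|ux$. For $u\in S_y$ and $v\in S_z$, inspect $\{x,\bar u,\bar v,u,v\}$. In the cycle of $x\|\bar u\bar v$, the leaf $u$ equals $\bar u$ or is lower than it, and likewise for $v$. So $u\neq v$ and $\delta(u,v)=m$. Moreover, $x\|u\bar v$ holds exactly if $\delta(u,x)\neq m$, and symmetrically for $v$. This gives (P7) and the rest of (P4).

\emph{Property (P5).} Let $w\notin R$. By symmetry it suffices to show that $\delta(w,u)=\delta(w,x)$ for $u\in H\cup S_y$. Put $\bar u=y$ if $u\in H$. Inspect $\{x,\bar u,z,u,w\}$, and let $C$ be the cycle of $x\|\bar uz$. Then $u$ lies in $H(C)$, equals $\bar u$, or is lower than $\bar u$. If $w\notin R(C)$, we are done. Otherwise, as $w\notin R'$, it lies in a bag labelled $m$, and as $w\notin S_y$, it is not lower than $\bar u$. Hence $\delta(w,u)=m=\delta(w,x)$.

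\emph{Properties (P6) and (P8).} We may take $i=y$. For $x'\in H$ and $u\in S_y$, inspecting $\{x,x',\bar u,z,u\}$ gives $\delta(u,x')=\delta(u,x)$. By Lemma~\ref{lem:box}(ii), the graphs $TD(S_y,x')$ coincide and have no closed walk of length one or two. We claim that
\begin{equation}\label{eq:two}
u\to v\to w\quad\text{implies}\quad\delta(u,w)=\delta(u,v,w)=\delta(u,v)=\delta(u,x).
\end{equation}
Inspect $\{x,z,u,v,w\}$, and note that an edge between two elements of one side always points to the lower one. If $v\in S'_y$, let $C$ be the cycle of $x\|vz$. Otherwise $u,w\in S'_y$ by (P4), and we let $C$ be the cycle of $x\|uz$ and $x\|wz$. In both cases Lemma~\ref{lem:read}(iii) puts $v$ and $w$ on one side of $C$, so $w$ is lower than $v$. Also $u\notin H(C)$, and $u$ is higher than $v$ if it is on that side. Now (N3) gives \eqref{eq:two}.

Consider a walk $u\to v\to w\to s$. If $\delta(u,x)\neq\delta(w,x)$, then $u\to w$ by \eqref{eq:two}. Likewise, if $\delta(v,x)\neq\delta(s,x)$, then $v\to s$. Otherwise $\delta(u,x)=\delta(w,x)\neq\delta(v,x)=\delta(s,x)$, so $u\to s$ or $s\to u$. In the latter case, applying \eqref{eq:two} around the directed 4-cycle shows that
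\[
\delta(v,u)=\delta(u,w)=\delta(w,s)\neq\delta(w,v)=\delta(v,s)=\delta(s,u)
\]
and that $\{u,v,w,s\}$ contains no tricycle, contrary to (P2). So every longer walk can be shortened to one of length one or two with the same ends. This gives (P6) and, with \eqref{eq:two}, also (P8).

\emph{Property (P9).} Section~\ref{sec:cycles} now applies. Suppose that $R_K$ and $R_L$ meet and neither contains the other. Then $R_K\cap R_L$ is a module. So is $R_K-R_L$: for $u,v$ in this set, $w\in R_K\cap R_L$ and $w'\in R_L-R_K$, we have $\delta(u,w)=\delta(u,w')=\delta(v,w')=\delta(v,w)$. One of these two modules meets two bags of $K$, so $K$ has only three bags by Lemma~\ref{lem:prime}. The same holds for $L$. Hence, for either component, any two elements of different bags lie in a common member.

Choose $u\in R_K\cap R_L$ and $v\in R_K-R_L$ in different bags of $K$, and let $D$ be the bag containing $u$. Let $\sigma\in L$ contain an element $u'\in D$, and choose $\tau\in K$ containing $u'$ and $v$. Inspect the union of $\sigma$ and $\tau$. As $K\neq L$, the two tricycles belong to different cycles. By (N2), one of them lies in the bag of $u'$ in the cycle of the other, so each of its elements can replace $u'$ in the other tricycle. Since $v\notin R_L$, it cannot replace $u'$ in $\sigma$. So each element of $\sigma$ can replace $u'$ in $\tau$, and therefore lies in $D$.

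Thus every member of $L$ that meets $D$ lies in $D$. Some member contains $u$, and $L$ is connected. So $R_L\subseteq D\subseteq R_K$, a contradiction.
\end{proof}

The number five cannot be lowered. In Example~\ref{ex:nine}, deleting $x$ leaves a map represented by a tree. Deleting any other element leaves a map represented by a root labelled $a$ with one leaf and one cycle below it.

\section{Conclusion}\label{sec:conclusion}

The proof gives each property a definite role. Property (P1) reduces $\delta$ to its pairs and tricycles, (P3)--(P8) turn each component into a cycle, (P9) arranges the cycles, and (P2) supplies the trees between them.

Two questions seem natural. We made no attempt to optimize the running time, and one may ask whether representability can be decided in time $O(|X|^3)$, which is linear in the size of the input. One may also ask whether a bound like that of Theorem~\ref{thm:five} holds for wider classes of networks with unique lowest common ancestors, such as those whose cycles may share vertices but not edges.

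\end{document}
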